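\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Families with $d$-intersection property via Brouwer's theorem]{The central point and Tverberg theorems for families with $d$-intersection property via Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{central point theorem, Tverberg's theorem, Brouwer's fixed point theorem}
\subjclass[2020]{52A20, 52A35, 52C35}

\begin{abstract}
Karasev proved a central point theorem and a Tverberg-type theorem for families of convex sets in $\mathbb R^d$ in which any $d$ members meet. We give a short proof of both, using no topology beyond Brouwer's fixed point theorem. The proof does not need the number of parts to be a prime power, which confirms a conjecture of Karasev.
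\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $d\ge 1$, and families are finite, nonempty, and may have repeated members. We study the following condition.

\begin{defn}
A family has \emph{property $\Pi_k$} if any $k$ or fewer of its members have a common point.
\end{defn}

For convex sets in $\mathbb R^d$, property $\Pi_{d+1}$ forces a common point by Helly's theorem. Property $\Pi_d$ does not, as hyperplanes in general position show. Karasev found that it still forces a point lying deep inside the family, in analogy with Rado's central point theorem~\cite{rado1946}:

\begin{thm}[{\cite[Theorem~1.2]{kar2012}}]
\label{central}
For every family $\mathcal F$ of closed convex sets in $\mathbb R^d$ with property $\Pi_d$ there is a point $x$ such that each unbounded continuous curve through $x$ meets at least $\left\lceil |\mathcal F|/(d+1)\right\rceil$ members of $\mathcal F$.
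\end{thm}

He derived this from an analogue of Tverberg's theorem~\cite{tver1966}, which is stated in the following terms.

\begin{defn}
A family of $d+1$ compact convex sets in $\mathbb R^d$ with property $\Pi_d$ \emph{surrounds} a point $x$ if the sets have no common point and $x$ lies in a bounded connected component of the complement of their union.
\end{defn}

\begin{thm}
\label{tverberg}
Let $\mathcal F$ be a family of compact convex sets in $\mathbb R^d$ with property $\Pi_d$, and put
$$
r=\left\lceil \frac{|\mathcal F|}{d+1}\right\rceil .
$$
There are a point and pairwise disjoint subfamilies $\mathcal F_1,\ldots,\mathcal F_r\subseteq\mathcal F$ such that every $\mathcal F_i$ either has a member containing this point or surrounds it.
\end{thm}

In~\cite[Theorem~1.5]{kar2012} this is proved when $r$ is a prime power, and it is conjectured for all $r$; see also~\cite{kar2011} for related results. That proof computes a relative Euler class in the equivariant cohomology of a deleted product. Theorem~\ref{central} is then reduced to the prime case by Dirichlet's theorem on arithmetic progressions.

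We prove Theorem~\ref{tverberg} for all $r$ by applying Brouwer's theorem to an explicit map, and Theorem~\ref{central} follows at once. The main point is to look for only $r-1$ subfamilies around a point $x$, while leaving unused a set nearest to $x$. Moving $x$ to that set then produces the last subfamily. The further extension to affine subspaces of positive dimension~\cite[Theorem~1.7]{kar2012} is not treated here.

Let us indicate what is borrowed. The use of metric projections and the statement of Lemma~\ref{simplex} come from~\cite[Section~4]{kar2012}; we include a proof of the lemma. Brouwer's theorem was used to find central points of hyperplane arrangements in~\cite{abet2000,kar2008}. For hyperplanes, a Tverberg-type theorem for all $r$, phrased in terms of regression depth, is given by Schnider and Sober\'on~\cite{ss2023}, who argue by minimization. In Section~\ref{sec-fixed}, lifting points to $\mathbb R^{d+1}$ and equalizing weighted sums follows Sarkaria~\cite{sar1992}. Letting every set choose the cheapest part is in the spirit of B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{bar1982} and of Su's rental harmony theorem~\cite{su1999}. For recent topological work in this direction see~\cite{ak2026,pol2026}. No result of these papers is used in our proofs.

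\section{Facts from convexity and topology}

We use the following textbook facts.

1) (Brouwer) A continuous map of a nonempty compact convex subset of a Euclidean space to itself has a fixed point.

2) (Carath\'eodory) A point in the convex hull of a set $X\subseteq\mathbb R^d$ is a convex combination of at most $d+1$ points of $X$.

3) The image of a subset of $\mathbb R^{n-1}$ under a Lipschitz map to $\mathbb R^n$ has measure zero.

4) For a nonempty compact convex set $K$, the point $\pi(x)\in K$ closest to $x$ is a $1$-Lipschitz function of $x$, and
\begin{equation}
\label{eq-proj}
\langle \pi(x)-x,\, z-x\rangle\ge |\pi(x)-x|^2\quad\text{for all } z\in K.
\end{equation}

For sets $K_j$ we denote these projections by $\pi_j$, and we put $\rho_j(x)=|\pi_j(x)-x|$. We write $[n]=\{1,\ldots,n\}$. Property $\Pi_d$ enters through the next lemma.

\begin{lem}
\label{simplex}
Let $\{K_j\}_{j\in I}$ be a family of compact convex sets in $\mathbb R^d$ with property $\Pi_d$. Suppose that $x$ belongs to none of them and $x\in\conv\{\pi_j(x): j\in I\}$. Then some $d+1$ of the sets have no common point and cover the boundary of a $d$-dimensional simplex containing $x$.
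\end{lem}

\begin{proof}
Take $x$ as the origin and put $v_j=\pi_j(0)\neq 0$. By~\eqref{eq-proj}, $\langle v_j,z\rangle>0$ for all $z\in K_j$. By Carath\'eodory's theorem we may renumber the sets so that $0\in\conv\{v_0,\ldots,v_m\}$ with $m\le d$. Then
\begin{equation}
\label{eq-noz}
\text{no point $z$ satisfies } \langle v_j,z\rangle>0 \text{ for all } j=0,\ldots,m.
\end{equation}
So $K_0,\ldots,K_m$ have no common point, and $\Pi_d$ gives $m=d$. For $i=0,\ldots,d$ choose a point $p_i$ common to all of $K_0,\ldots,K_d$ except $K_i$.

The $d+1$ vectors $p_i$ satisfy a nontrivial relation $\sum\mu_ip_i=0$. Suppose such a relation has coefficients of both signs, and put
$$
z=\sum_{\mu_i>0}\mu_ip_i=\sum_{\mu_i<0}|\mu_i|p_i .
$$
For every $j$ one of these two sums does not involve $p_j$, so $\langle v_j,z\rangle>0$. This contradicts~\eqref{eq-noz}. Hence in every nontrivial relation the nonzero coefficients have the same sign. It follows that the $p_i$ are affinely independent and that $0\in\conv\{p_0,\ldots,p_d\}$. The facet of this simplex opposite to $p_j$ lies in $K_j$ by convexity.
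\end{proof}

\section{Tverberg partitions of the projections}
\label{sec-fixed}

The following lemma needs no assumption on the intersections of the sets.

\begin{lem}
\label{fixed}
Let $k\ge 1$ and $n=(d+1)k+1$, and let $K_1,\ldots,K_n\subset\mathbb R^d$ be nonempty compact convex sets. There are a point $x$, an index $l$ with $\rho_l(x)=\min_j\rho_j(x)$, and pairwise disjoint sets $I_1,\ldots,I_k\subseteq[n]\setminus\{l\}$ such that
$$
x\in\conv\{\pi_j(x): j\in I_i\}\quad\text{for all } i\in[k].
$$
\end{lem}

\begin{proof}
Let $B$ be a closed ball containing all the $K_j$. Let $\Omega$ be the set of tuples $h=(h_1,\ldots,h_k)$ of the form
$$
h_i=t_i(z_i,1)\in\mathbb R^{d+1},\qquad z_i\in B,\quad t_i\ge 0,\quad t_1+\dots+t_k=1 .
$$
It is a compact convex set of dimension $(d+1)k-1=n-2$. For $h\in\Omega$ define $x\in B$ and $q_1,\ldots,q_n\in\mathbb R^{d+1}$ by
$$
(x,1)=h_1+\dots+h_k,\qquad q_j=(\pi_j(x),1).
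$$
These are Lipschitz functions of $h$.

\smallskip
\emph{The weights.} Fix $\epsilon>0$ and a vector $e\in(0,\epsilon)^n$, which will serve to break ties. For $i\in[k]$ and $j\in[n]$ define continuous functions of $h$ by
$$
a_j=\rho_j(x)+e_j,\qquad c_{ij}=\langle h_i,q_j\rangle+i\,e_j,
$$
$$
w_{ij}=\Bigl(a_j-\min_{l\in[n]} a_l\Bigr)\prod_{s\in[k]\setminus\{i\}}\max\{c_{sj}-c_{ij},\,0\}.
$$
Thus $w_{ij}\ge 0$, and $w_{ij}>0$ exactly when $a_j$ is not minimal among $a_1,\ldots,a_n$ and $c_{ij}$ is the unique minimum of $c_{1j},\ldots,c_{kj}$. Informally, the nearest set abstains, and every other set $K_j$ joins the part $i$ of strictly lowest price $c_{ij}$, if there is one.

We claim that $e$ can be chosen so that at every $h\in\Omega$ some $w_{ij}$ is positive. Suppose all the $w_{ij}$ vanish at $h$, and let $a_l$ be minimal. For each $j\neq l$ we then have either $a_j=a_l$, or $c_{ij}=c_{sj}$ for some $i\ne s$. That is,
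$$
e_j=e_l+\rho_l(x)-\rho_j(x)\qquad\text{or}\qquad e_j=\frac{\langle h_i-h_s,\,q_j\rangle}{s-i}.
$$
So the whole vector $e$ is the value at $(h,e_l)$ of one of finitely many Lipschitz maps $\Omega\times[0,\epsilon]\to\mathbb R^n$. Their domain has dimension $n-1$, so their images have measure zero. Any $e\in(0,\epsilon)^n$ outside these images is as claimed.

\smallskip
\emph{The fixed point.} For such $e$, divide the $w_{ij}$ by their total sum to obtain continuous functions $y_{ij}\ge 0$ with $\sum_{i,j}y_{ij}=1$. The map
$$
h\longmapsto\Bigl(\sum_j y_{1j}q_j,\ \ldots,\ \sum_j y_{kj}q_j\Bigr)
$$
is continuous and sends $\Omega$ to itself. By Brouwer's theorem there is $h\in\Omega$ with
\begin{equation}
\label{eq-fixed}
h_i=\sum_j y_{ij}q_j\quad\text{for all } i\in[k].
\end{equation}
At this $h$ put $I_i=\{j: y_{ij}>0\}$ and choose $l$ with $a_l$ minimal. The sets $I_i$ are pairwise disjoint and do not contain $l$, and $\rho_l(x)\le\min_j\rho_j(x)+\epsilon$.

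For $j\in I_i$ and $s\in[k]$ we have $c_{ij}\le c_{sj}$, and hence $\langle h_i-h_s,q_j\rangle\le k\epsilon$. Multiplying by $y_{ij}$, summing over $j$, and using~\eqref{eq-fixed}, we get $\langle h_i-h_s,h_i\rangle\le k\epsilon$. Adding the same inequality with $i$ and $s$ interchanged gives
$$
|h_i-h_s|^2\le 2k\epsilon .
$$

\smallskip
\emph{The limit.} Let $\epsilon\to0$ along a sequence for which $l,I_1,\ldots,I_k$ are constant and for which $h$ and the numbers $y_{ij}$ converge. In the limit $\rho_l(x)=\min_j\rho_j(x)$, and the $h_i$ coincide, so each of them equals $\frac1k(x,1)$. Now~\eqref{eq-fixed} reads
$$
(x,1)=\sum_{j\in I_i}k\,y_{ij}\,(\pi_j(x),1),
$$
which says that $x\in\conv\{\pi_j(x):j\in I_i\}$.
\end{proof}

\section{Proof of Theorem~\ref{tverberg}}

If $r=1$, take one member of $\mathcal F$ and any point in it. Otherwise put $k=r-1$. Since $|\mathcal F|>(d+1)k$, we can apply Lemma~\ref{fixed} to some $n=(d+1)k+1$ members $K_1,\ldots,K_n$ of $\mathcal F$, obtaining $x$, $l$, and $I_1,\ldots,I_k$.

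The required point is $x'=\pi_l(x)$. Put $\mathcal F_r=\{K_l\}$, and note that $x'\in K_l$. For each $i\in[k]$ we choose $\mathcal F_i$ among the sets indexed by $I_i$, which makes the $r$ subfamilies pairwise disjoint.

If $x\in K_j$ for some $j\in I_i$, then $\rho_l(x)\le\rho_j(x)=0$. So $x'=x$, and we take $\mathcal F_i=\{K_j\}$.

Otherwise Lemma~\ref{simplex} gives a subfamily $\mathcal F_i$ of $d+1$ sets that have no common point and cover the boundary of a simplex $S\ni x$. Points of the segment $[x,x']$ other than $x'$ are at distance less than $\min_j\rho_j(x)$ from $x$, so they do not lie on $\partial S$. Hence $x'\in S$. If no member of $\mathcal F_i$ contains $x'$, then the component of $x'$ in $\mathbb R^d\setminus\bigcup\mathcal F_i$ misses $\partial S$ and therefore lies in $S$. This component is bounded, so $\mathcal F_i$ surrounds $x'$. \qed

\section{Proof of Theorem~\ref{central}}

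Choose a closed ball $B$ that meets the intersection of every $d$ or fewer members of $\mathcal F$, and replace each member by its intersection with $B$. This preserves $\Pi_d$ and only shrinks the sets, so we may assume that they are compact.

Take the point and the subfamilies given by Theorem~\ref{tverberg}. An unbounded curve through this point is not contained in a bounded component of $\mathbb R^d\setminus\bigcup\mathcal F_i$, so it meets a member of every $\mathcal F_i$. These $r$ subfamilies are disjoint, so the curve meets at least $r$ members of $\mathcal F$. \qed

\begin{rem}
For Theorem~\ref{central} alone, Sections~3 and~4 can be replaced by the following few lines. They are a variant, without selections or limits, of the fixed point argument used for hyperplanes in~\cite{kar2008}.

Let $\mathcal F=\{K_1,\ldots,K_n\}$ consist of compact subsets of $B$, and let $r=\lceil n/(d+1)\rceil$. Call $I\subseteq[n]$ \emph{large} if it omits at most $r-1$ indices. For large $I$ and $x\in B$, let $g_I(x)$ be the point of $C_I(x)=\conv\{\pi_j(x):j\in I\}$ closest to $x$. It is continuous in $x$, because it is unique and $C_I(x)$ is continuous in the Hausdorff metric. By Brouwer's theorem the average of the maps $g_I:B\to B$ has a fixed point $x$, that is, $\sum_I(g_I(x)-x)=0$.

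Any $d+1$ large sets share an index, so by Helly's theorem all the $C_I(x)$ share a point $c$. By~\eqref{eq-proj},
$$
\sum_I|g_I(x)-x|^2\le\sum_I\langle g_I(x)-x,\,c-x\rangle=0 .
$$
Thus $x\in C_I(x)$ for every large $I$. By Lemma~\ref{simplex}, an unbounded curve through $x$ meets $\bigcup_{j\in I}K_j$ for every large $I$, and so it meets at least $r$ of the sets.
\end{rem}

\end{document}
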